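\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\cf}{cf}

\begin{document}
\title{A short proof of the uniqueness of\\ elementary embeddings on the ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
A large cardinal hypothesis typically provides an inner model \(M\) together
with an elementary embedding \(j : V\to M\), and one can ask how much of
\(j\) is recoverable from \(M\). When \(M = V\), all of it is: by Kunen's
theorem \cite{Kunen}, \(j\) is the identity.

For other models the answer is more delicate. In work presented in
\cite{Goldberg}, Woodin forced two different embeddings to share a target
model, but showed that two definable embeddings with a common target take the
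same value at each ordinal. His conjecture that definability can be dropped
was established by Goldberg \cite{Goldberg}. The purpose of this paper is to
give a shorter and more direct proof of Goldberg's theorem:
\begin{mainthm}
    If \(M\) is an inner model and \(j_0,j_1 : V\to M\) are elementary
    embeddings, then \(j_0(\alpha) = j_1(\alpha)\) for every ordinal \(\alpha\).
\end{mainthm}

The only earlier proof I know, that of \cite{Goldberg}, is a reduction to the
definable case. It factors \(j_0\) and \(j_1\) through the hull of their
ranges and analyzes the generators of the factors. This shows that if the
Singular Cardinals Hypothesis (SCH) holds eventually, then the factors are
ultrapower embeddings, to which Woodin's theorem applies. A second argument,
using covering numbers and Solovay's proof of SCH above a strongly compact
cardinal, derives eventual SCH from a disagreement between \(j_0\) and \(j_1\).

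The proof given here uses no hulls, ultrapowers, or definability argument,
and it makes no appeal to SCH. It rests on the following observation. If
\(j_0\) and \(j_1\) disagree anywhere, then they disagree at \emph{every}
ordinal of a certain cofinality \(\delta\), and hence on a stationary subset of
every cardinal \(\lambda\) of cofinality greater than \(\delta\). When
\(\lambda\) is singular, there is a scale indexed by a closed unbounded subset
of \(\lambda\), and this index set cannot avoid the disagreement. If both
embeddings fix \(\lambda\), a single function in \(M\) then shows that the
image of the scale under one of them is not a scale.

This last step is modelled on Zapletal's proof of Kunen's theorem
\cite{Zapletal}, which uses a scale at a cardinal of countable cofinality.
(For another adaptation of his argument, see \cite[Section 2]{GoldbergThei}.)
In Zapletal's setting, the embedding moves every sufficiently large cardinal
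below the singular cardinal, so it does not matter where the scale lives. Here
it does matter, which is the reason for passing to uncountable cofinality.

Two other ingredients are borrowed. The existence of the scale is due to
Shelah \cite{Shelah}. We need only the easy case of a strong limit cardinal,
which is proved in Section~\ref{ScaleSection} from Fodor's lemma. The use of
common fixed points to pass from \(j_0\) to \(j_1\) inside \(M\)
(Lemma~\ref{lma:transfer}) comes from \cite{Goldberg}, and its two-line proof
is included as well.

\section{Preliminaries}
\subsection{Common fixed points}
We work in NBG with the Axiom of Choice for sets. Embeddings are classes and
are not assumed to be definable. We write \(j[A]\) for the pointwise image of
\(A\) under \(j\), and \(\nu^{+M}\) for the successor of \(\nu\) as computed in
\(M\). Recall that an elementary embedding \(j : V\to M\) satisfies
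\(j(\xi)\geq \xi\) for all ordinals \(\xi\).

\begin{lma}\label{lma:fixed}
    Suppose \(j_0,j_1 : V\to M\) are elementary embeddings and \(\delta\) is an
    ordinal. Then there is a singular strong limit cardinal \(\lambda\) with
    \(\cf(\lambda) > \delta\) such that both embeddings fix \(\lambda\) and
    \(\lambda^+\).
    \begin{proof}
        The strong limit cardinals closed under \(j_0\) and \(j_1\) form a
        closed unbounded class \(K\). Suppose \(\lambda\in K\) and
        \(j\in\{j_0,j_1\}\) fixes \(\tau = \cf(\lambda)\). If
        \(c : \tau\to\lambda\) is increasing and cofinal, then so is
        \(j(c) : \tau\to j(\lambda)\), and
        \(j(c)(i)\leq j(c)(j(i)) = j(c(i)) < \lambda\) for all \(i < \tau\).
        Thus \(j(\lambda) = \lambda\). Since
        \(j(\lambda^+) = \lambda^{+M}\leq \lambda^+\), \(j\) fixes
        \(\lambda^+\) too.

        Applying this to some \(\kappa\in K\) of cofinality \(\omega\) above
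        \(\delta\), we see that both embeddings fix \(\kappa^+\). Now apply it
        to any \(\lambda\in K\) of cofinality \(\kappa^+\) above \(\kappa^+\).
    \end{proof}
\end{lma}

\subsection{Scales}
\begin{defn}
    Suppose \(\lambda\) is a singular cardinal and \(C\) is an unbounded subset
    of \(\lambda\) consisting of infinite cardinals. Let
    \(\Pi_C = \prod_{\mu\in C}\mu^+\). For \(f,g\in \Pi_C\), write \(f <^* g\)
    if \(f(\mu) < g(\mu)\) for all sufficiently large \(\mu\in C\). A
    \textit{scale in \(\Pi_C\)} is a \(<^*\)-increasing sequence
    \(\langle f_\xi : \xi < \lambda^+\rangle\) of elements of \(\Pi_C\) such
    that for each \(g\in \Pi_C\), there is some \(\xi < \lambda^+\) with
    \(g <^* f_\xi\).
\end{defn}

\section{The agreement of embeddings on the ordinals}
\subsection{Shelah's scale}\label{ScaleSection}
The following fact is true without the strong limit assumption
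\cite[Chapter II]{Shelah}; see also \cite{AbrahamMagidor}. With that
assumption, it follows from the counting argument familiar from the elementary
proof of Silver's theorem \cite{BaumgartnerPrikry}.

\begin{lma}[Shelah]\label{lma:scale}
    If \(\lambda\) is a singular strong limit cardinal of uncountable
    cofinality, then there is a closed unbounded set \(C\subseteq\lambda\) of
    infinite cardinals such that \(\Pi_C\) contains a scale.
    \begin{proof}
        Let \(\tau = \cf(\lambda)\), and fix a closed unbounded
        \(B\subseteq\lambda\) of ordertype \(\tau\) consisting of cardinals
        greater than \(2^\tau\). Any family
        \(\{g_\beta : \beta < \lambda\}\subseteq \Pi_B\) is \(<^*\)-bounded by
        the function \(\mu\mapsto \sup_{\beta < \mu}(g_\beta(\mu)+1)\), so
        there is a \(<^*\)-increasing sequence
        \(\langle f_\xi : \xi < \lambda^+\rangle\) in \(\Pi_B\).

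        Assume that there is no closed unbounded \(C\subseteq B\) such that
        \(\langle f_\xi\restriction C : \xi < \lambda^+\rangle\) is a scale in
        \(\Pi_C\). For each closed unbounded \(C\subseteq B\), choose
        \(g_C\in \Pi_B\) such that no \(f_\xi\) exceeds \(g_C\) everywhere on
        \(C\). There are at most \(2^\tau\) sets \(C\), so the pointwise
        supremum \(g\) of the \(g_C\) belongs to \(\Pi_B\). For each
        \(\xi < \lambda^+\), the set
        \[S_\xi = \{\mu\in B : f_\xi(\mu)\leq g(\mu)\}\]
        meets every \(C\), and so is stationary.

        For \(\mu\in B\), fix an injection \(\pi_\mu : g(\mu)+1\to\mu\). The
        function \(\mu\mapsto \pi_\mu(f_\xi(\mu))\) is regressive on \(S_\xi\).
        By Fodor's lemma, applied to the continuous enumeration of \(B\) in
        ordertype \(\tau\), it has a restriction \(p_\xi\) whose domain is
        unbounded in \(\lambda\) and whose range is bounded in \(\lambda\). If
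        \(p_\xi = p_\eta\), then \(f_\xi\) and \(f_\eta\) agree on an unbounded
        set, and so \(\xi = \eta\). We therefore have \(\lambda^+\) distinct
        partial functions from \(B\) to \(\lambda\) with bounded range. But
        \(\lambda\) is a strong limit cardinal, so there are at most
        \(\sum_{\nu < \lambda}|\nu+1|^\tau = \lambda\) such functions, a
        contradiction.
    \end{proof}
\end{lma}

\subsection{Agreement on the ordinals}
\begin{thm}[Goldberg]\label{thm:main}
    If \(M\) is an inner model and \(j_0,j_1 : V\to M\) are elementary
    embeddings, then \(j_0(\alpha) = j_1(\alpha)\) for every ordinal \(\alpha\).
\end{thm}

Zapletal's argument requires \(j[\lambda]\) to belong to \(M\). In its place we
use the fact that \(M\) can compute either embedding from the other.

\begin{lma}[Goldberg]\label{lma:transfer}
    Suppose \(j_0,j_1 : V\to M\) are elementary embeddings and \(\lambda\) is an
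    ordinal. Then there is a function \(h\in M\) such that
    \(h(j_0(\beta)) = j_1(\beta)\) for all \(\beta < \lambda\).
    \begin{proof}
        By Lemma~\ref{lma:fixed}, the common fixed points of \(j_0\) and
        \(j_1\) form a proper class. Let \(e\) be an injection of \(\lambda\)
        into this class. For \(\beta < \lambda\),
        \[j_0(e)(j_0(\beta)) = j_0(e(\beta)) = j_1(e(\beta)) = j_1(e)(j_1(\beta)),\]
        so the partial function \(h = j_1(e)^{-1}\circ j_0(e)\) is as required.
    \end{proof}
\end{lma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Suppose \(j_0(\alpha)\neq j_1(\alpha)\), and let
    \(\delta = \aleph_{\alpha+1}\). By elementarity,
    \(j_0(\delta)\neq j_1(\delta)\). It follows that \(j_0(\mu)\neq j_1(\mu)\)
    for every ordinal \(\mu\) of cofinality \(\delta\), since \(j_0(\mu)\) and
    \(j_1(\mu)\) have different cofinalities in \(M\).

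    Take \(\lambda\) as in Lemma~\ref{lma:fixed}. By Lemma~\ref{lma:scale},
    there are a closed unbounded set \(C\subseteq\lambda\) of infinite cardinals
    and a scale \(\vec f = \langle f_\xi : \xi < \lambda^+\rangle\) in
    \(\Pi_C\). Since \(\cf(\lambda) > \delta\), unboundedly many elements of
    \(C\) have cofinality \(\delta\). Exchanging the two embeddings if
    necessary, we may therefore assume that
    \[D = \{\mu\in C : j_0(\mu) < j_1(\mu)\}\]
    is unbounded in \(\lambda\).

    Take \(h\) as in Lemma~\ref{lma:transfer}, and define a function \(g\in M\)
    on \(j_1(C)\) by
    \[g(\nu) = \sup\bigl(h[\nu]\cap \nu^{+M}\bigr).\]
    In \(M\), \(h[\nu]\) has cardinality at most \(\nu\), so
    \(g(\nu) < \nu^{+M}\). Thus \(g\in j_1(\Pi_C)\). In \(M\), \(j_1(\vec f)\)
    is a scale in \(j_1(\Pi_C)\) of length \(j_1(\lambda^+) = \lambda^+\), so
    \(g <^* j_1(\vec f)_\xi\) for some \(\xi < \lambda^+\). Since
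    \(\xi\leq j_1(\xi)\) and \(j_1(\vec f)_{j_1(\xi)} = j_1(f_\xi)\), we have
    \(g <^* j_1(f_\xi)\).

    As \(j_1[D]\) is an unbounded subset of \(j_1(\lambda) = \lambda\)
    contained in \(j_1(C)\), we can fix \(\mu\in D\) such that
    \(g(\nu) < j_1(f_\xi)(\nu)\), where \(\nu = j_1(\mu)\). Setting
    \(\beta = f_\xi(\mu)\), this says that
    \[g(\nu) < j_1(\beta).\]
    On the other hand, \(\beta < \mu^+\), and \(\nu\) is a cardinal of \(M\)
    greater than \(j_0(\mu)\), so
    \[j_0(\beta) < j_0(\mu)^{+M}\leq \nu
    \qquad\text{and}\qquad j_1(\beta) < \nu^{+M}.\]
    Hence \(j_1(\beta) = h(j_0(\beta))\) belongs to \(h[\nu]\cap\nu^{+M}\).
    Therefore \(j_1(\beta)\leq g(\nu)\), a contradiction.
\end{proof}

\end{document}
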